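\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathfrak G}
\newcommand{\ut}{\underline{t}_s}
\newcommand{\Kb}{\overline K}
\newcommand{\Sht}{\operatorname{Sht}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}

\title[Harmonic sums and shtukas]{On twisted harmonic sums over curves and rank one shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

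\begin{abstract}
Pellarin and Perkins proved that the twisted harmonic sums of exponent $1$ and level $s\equiv1\pmod{q-1}$ over $\FF_q[\theta]$ are interpolated by a polynomial. We extend their theorem to every exponent $n\equiv s\pmod{q-1}$ and to every curve over $\FF_q$. The sums attached to all line bundles of non-negative degree, special or not, are the values of one regular section over the moduli stack of rank one shtukas. On the projective line we determine all the partial degrees of the interpolating polynomial, including the degree in $\theta$, which they left open for $n=1$. We also show that the congruence is necessary, and we evaluate the corresponding Carlitz finite zeta values.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF_q$ be a finite field of characteristic $p$, let $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$, and let $A^+$ be the set of monic elements of $A$. For variables $\ut=(t_1,\ldots,t_s)$ and integers $n,d\geq1$, the {\em twisted $A$-harmonic sum}
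$$F_d(n;s)=\sum_{a\in A^+,\ \deg a<d}\frac{a(t_1)\cdots a(t_s)}{a^n}\in K[\ut]$$
is a partial sum of a zeta value in the sense of Pellarin \cite{PEL}. Put $l_d=\prod_{i=1}^d(\theta-\theta^{q^i})$. Define $b_e(t)\in K^{1/p^\infty}(t)$ for all $e\in\ZZ$ by $b_0=1$ and $b_{e+1}=(t-\theta^{q^e})b_e$, and let $b_e^{(k)}$ be the result of replacing $\theta$ by $\theta^{q^k}$ in $b_e$.

Anderson and Thakur \cite{AT} (for $s=0$) and Demeslay \cite{DEM} interpolated the analogous sums over the polynomials of a single degree. For the harmonic sums, the main theorem of Pellarin and Perkins \cite[Theorem 1]{PP} treats the exponent $n=1$. If $s=1+m(q-1)$ with $m\geq1$, it provides $\HH_s\in A[Y,\ut]$ such that
$$F_d(1;s)=l_{d-1}^{-1}\,b_{d-m}(t_1)\cdots b_{d-m}(t_s)\,\HH_s|_{Y=\theta^{q^{d-m}}},\qquad d\geq m.$$
They compute the degrees of $\HH_s$ in $t_i$ and in $Y$, and ask for its degree in $\theta$.

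In this paper we remove the restrictions on $n$, on $d$ and on the base curve. Unless otherwise stated, $n,s\geq1$ and $n\equiv s\pmod{q-1}$. Let $k\geq0$ be the least integer with $q^k\geq n$ if $s>1$, and with $q^k>n$ if $s=1$. With $\ell_q$ denoting the sum of the base-$q$ digits, we set
$$m=\frac{s-1+\ell_q(q^k-n)}{q-1}\in\ZZ_{\geq1},\qquad
\Gamma_n=\prod_{h\geq1}(\theta^{q^h}-\theta)^{\lfloor (n-1)/q^h\rfloor}.$$
Thus $\Gamma_n$ is the Carlitz factorial of $n-1$. The Goss polynomials $G_n\in K[U]$ of the Carlitz exponential $\exp_C$ (see \cite[\S3]{GEK}) are given by
$$\sum_{n\geq1}G_n(U)z^{n-1}=\frac{U}{1-U\exp_C(z)}.$$
Let $\delta_n$ be the exponent of $\theta$ in the least common denominator of the coefficients of $G_n$. If $n\leq q$, then $\Gamma_n=1$ and $\delta_n=0$. On the projective line our result reads as follows.

\begin{Theorem}\label{line}
There is a unique polynomial $\HH_{n,s}\in A[Y,\ut]$ such that, for all $d\geq1$,
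\begin{equation}\label{identity}
F_d(n;s)=\frac{b^{(k)}_{d-m}(t_1)\cdots b^{(k)}_{d-m}(t_s)}{\Gamma_n\,l_{d-1}^n}\;\HH_{n,s}|_{Y=\theta^{q^{d-m}}}.
\end{equation}
Its partial degrees are:
\begin{enumerate}
\item $\deg_{t_i}\HH_{n,s}=m-1$ for every $i$,
\item $\deg_Y\HH_{n,s}=(nq^m-sq^k)/(q-1)$,
\item $\deg_\theta\HH_{n,s}=(sq^k-nq)/(q-1)+\deg_\theta\Gamma_n+\delta_n$.
\end{enumerate}
In particular, for $s>1$ the polynomial $\HH_s=\HH_{1,s}$ has degree $m-1$ in $\theta$.
\end{Theorem}

A rational interpolant for general $n$ can be extracted from the case $n=1$ by twisting and specializing variables, in the manner of \cite{AP}. What Theorem \ref{line} adds to this is the integrality, with a denominator independent of $s$, the full range of $d$, and the exact degrees.

\subsection*{Arbitrary curves}
Let now $X$ be any smooth, projective, geometrically connected curve over $\FF_q$. We write $g$ for its genus, $K$ for its function field and $\Xi\in X(K)$ for its generic point. For a finite $\FF_q$-vector space $V$ we put $\PP V=(V\setminus\{0\})/\FF_q^\times$. To a line bundle $\LL$ on $X$ we attach the harmonic sum
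$$F_\LL(n;s)=\sum_{a\in\PP H^0(X,\LL)}\frac{a^{\otimes s}}{a(\Xi)^n}\ \in\ H^0(X,\LL)^{\otimes s}\otimes(\Xi^*\LL)^{-n}.$$
For $X=\PP^1$ and $\LL=\OO((d-1)\infty)$ this is $F_d(n;s)$.

For an $\FF_q$-scheme $S$, the superscript $(i)$ denotes pullback by the $q^i$-power Frobenius of $S$. We identify $x\in X(S)$ with its graph in $X_S=X\times S$, and define divisors $[x]_e$ by $[x]_0=0$ and $[x]_{e+1}=[x]_e+x^{(e)}$. Negative $e$ are allowed if $S$ is perfect. A (rank one) {\em shtuka} over $S$ consists of two {\em legs} $\xi,\eta\in X(S)$, a line bundle $\MM$ on $X_S$, and an isomorphism $\MM^{(1)}\simeq\MM(\xi-\eta)$. For example, for every $e\in\ZZ$,
$$\LL\{e\}:=\LL(-[\Xi]_e)$$
is a shtuka over an algebraic closure $\Kb$ of $K$, with legs $(\Xi,\Xi^{(e)})$.

Let $\Sht$ be the moduli stack of shtukas with $\deg\MM=m+g-1$, with no condition on the legs, and let $(\xi,\eta,\MM)$ be the universal shtuka. Let $\Delta_h$ be the sum of the closed points of $X$ of degree dividing $h$. We define a line bundle on $\Sht$ and a divisor on $X$ by
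$$\lambda=\xi^*\MM(\xi-[\eta]_{m+g}),\qquad \GG_n=\sum_{h\geq1}\Big\lfloor\frac{n-1}{q^h}\Big\rfloor\Delta_h.$$
They replace $l_{d-1}$ and $\Gamma_n$. If $\deg\LL=d-1\geq0$, then $\LL\{d-m-g\}$ is a point of $\Sht$. At this point $\MM^{(k)}$ and $\LL$ have the same rational sections, $\lambda=\Xi^*\LL(-[\Xi^{(1)}]_{d-1})=\Xi^*\LL$, and $\xi^*\OO(\GG_n)$ is canonically trivial. This gives a meaning to our main result.

\begin{Theorem}\label{curve}
There is a unique global section
$$\HH^X_{n,s}\in H^0\big(X^s\times\Sht,\ (\MM^{(k)})^{\boxtimes s}\otimes\lambda^{-n}\otimes\xi^*\OO(\GG_n)\big)$$
whose value at $\LL\{d-m-g\}$ is $F_\LL(n;s)$, for every $d\geq1$ and every line bundle $\LL$ of degree $d-1$ on $X$.
\end{Theorem}

No place at infinity is chosen, and $H^1(X,\LL)$ need not vanish. The section is given by the explicit finite sum \eqref{T} below.

To recover the shape of \eqref{identity}, suppose that $\infty\in X(\FF_q)$. Let $A^+$ be the set of elements of sign one of $H^0(X\setminus\{\infty\},\OO)$, for a fixed sign function, and let $H$ be the Hilbert class field. Let $f\in H(X)$ be a shtuka function, with divisor $D^{(1)}-D+\Xi-\infty$ (see \cite{THA}). Put $b_e=ff^{(1)}\cdots f^{(e-1)}$, and let $l_{d-1}$ be the leading coefficient of $b_d$ at $\Xi$ with respect to a fixed local parameter in $H(X)$.

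\begin{Corollary}\label{function}
There is a rational function $\HH$ on $X^s$, defined over the fraction field of $H\otimes_{\FF_q}H$, such that for all large $d$, with $e=d-m-g$,
$$\sum_{a\in A^+,\ \deg a<d}\frac{a(t_1)\cdots a(t_s)}{a^n}=\frac{b_e^{(k)}(t_1)\cdots b_e^{(k)}(t_s)}{l_{d-1}^n}\;\HH|_{x\otimes y\,\mapsto\, xy^{q^e}}.$$
\end{Corollary}

In positive genus, the partial sums with $n=s=1$ were studied by Green and Papanikolas \cite{GP} for $g=1$, and by Chung, Ngo Dac and Pellarin \cite{CNP} and Ferraro \cite{FER} for all $g$. For the complete series in several variables, rationality theorems are due to Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} and to Hu, Yau and Yu \cite{HYY}. We know of no earlier interpolation of the partial sums for general $n$ and $s$.

The idea of interpolating along the Frobenius graphs in $X\times X$ goes back to Coleman and Thakur. Anderson \cite{AND1,AND2} developed it, by means of shtukas, for {\em products} over Riemann--Roch spaces; see also Ding \cite{DIN}. Our residue pairing is a variant of Anderson's Catalan--Drinfeld symbol, and Lemma \ref{units} adapts Drinfeld's vanishing lemma, in the spirit of \cite[\S5]{AND2}.

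\subsection*{A closed formula, and the role of the congruence}
We return to $A=\FF_q[\theta]$. The range $1\leq d\leq m$ in Theorem \ref{line}, together with the degree in $\theta$, determines $\HH_s$.

\begin{Corollary}\label{closed}
If $s=1+m(q-1)$ with $m\geq1$, then
$$\HH_s=\sum_{j=0}^{m-1}\ \prod_{\substack{0\leq h<m\\ h\neq j}}(\theta-Y^{q^h})\ \prod_{h=0}^{j-1}\frac{(t_1-Y^{q^h})\cdots(t_s-Y^{q^h})}{Y^{q^j}-Y^{q^h}}\ \cdot F_{m-j}(1;s)|_{\theta=Y^{q^j}}.$$
\end{Corollary}

This formula is close in shape to the log-algebraic identities of \cite{APT}. The next statement shows that no other pair $(n,s)$ admits an interpolation.

\begin{Proposition}\label{converse}
Let $n\geq1$ and $s\geq0$ be arbitrary. There exist $c\geq0$ and $Q\in K(Y,\ut)$ with
$$F_d(n;s)=l_{d-1}^{-n}\,b_d(t_1)\cdots b_d(t_s)\,Q|_{Y=\theta^{q^{d-c}}}$$
for all large $d$ if and only if $n\equiv s\pmod{q-1}$.
\end{Proposition}

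\subsection*{Finite zeta values}
Let $\AAA_s$ be the quotient of $\prod_P(A/P)(\ut)$ by $\bigoplus_P(A/P)(\ut)$, where $P$ runs over the monic primes of $A$. Reduction gives an embedding $\iota:K^{1/p^\infty}(\ut)\to\AAA_s$. Following \cite{PP}, we put
$$Z_\AAA(n;s)=\big(F_{\deg P}(n;s)\bmod P\big)_P,\qquad \widehat\Pi_{n,s}=\Big(\frac{P(t_1)\cdots P(t_s)}{(-P')^n}\Big)_P,$$
where $P'=dP/d\theta$.

\begin{Theorem}\label{finite}
We have $Z_\AAA(n;s)=\widehat\Pi_{n,s}\,\iota(\mu_{n,s})$, where
$$\mu_{n,s}=\frac{(-1)^n\,\HH_{n,s}|_{Y=\theta^{q^{-m}}}}{\Gamma_n\prod_{i=1}^s\prod_{j=1}^m(t_i-\theta^{q^{k-j}})}.$$
This finite zeta value is a unit if $s\geq\ell_q(n)$, and is zero otherwise.
\end{Theorem}

The case $n=1$ and the vanishing are Theorems 9 and 10 of \cite{PP}. The non-vanishing, which turns out to be elementary, completes part (2) of Conjecture 8 of that paper.

\section{Proofs}

\subsubsection*{Basic notation}
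\begin{itemize}
\item $\Omega$: the sheaf of differentials of $X$, or its pullback to $X_S$. Tensor signs between line bundles are often omitted.
\item $r=m+g$ and $\MM_0=\MM(\xi-[\eta]_r)$, so that $\lambda=\xi^*\MM_0$.
\item $\tau u$: the twist $u^{(1)}$ of a rational section $u$ of $\MM$ or of $\Omega\MM^{-1}$, viewed through the shtuka structure as a rational section of the same bundle. We call $u$ {\em fixed} if $\tau u=u$.
\item $[z^i]$: extraction of the coefficient of $z^i$.
\item $\ord_\theta$, $\deg_\theta$: for a polynomial over $\FF_q(\theta)$, the least order at $\theta=0$ and the largest degree of its coefficients.
\end{itemize}
Iterating the shtuka structure identifies, for $i\geq0$,
\begin{equation}\label{twists}
\MM^{(i)}=\MM([\xi]_i-[\eta]_i),\qquad \MM_0^{(i)}=\MM([\xi]_{i+1}-[\eta]_{r+i}).
\end{equation}

\subsection{Proof of Theorem \ref{curve}}
In \S\ref{special} we reduce to \'etale charts. In \S\ref{residue} we express $F_\LL(n;s)$, for $\deg\LL$ large, as a sum whose length does not depend on $\LL$. This yields $\HH^X_{n,s}$ as a rational section in \S\ref{existence}. In \S\ref{integrality} we use the same formula to prove regularity and to compute all the remaining values.

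\subsubsection{Special points}\label{special}
We use the following standard facts. For the first three see \cite{DRI} and \cite[Chapter I]{LAF}. The last is the non-vanishing of the Moore determinant \cite[\S1.3]{GOS}.
\begin{itemize}
\item[(S1)] Rank one shtukas of a given degree form a Deligne--Mumford stack, \'etale over $X\times X$ through the legs. In particular, if two shtukas over an Artinian local ring have the same legs, every isomorphism between them over the residue field lifts.
\item[(S2)] For an algebraically closed field $\kappa\supset\FF_q$, pullback is an equivalence from line bundles on $X$ to line bundles $\mathcal N$ on $X_\kappa$ with an isomorphism $\mathcal N^{(1)}\simeq\mathcal N$.
\item[(S3)] Let $M$ be a finite free module over a strictly henselian local $\FF_q$-algebra $R$, with an isomorphism $M^{(1)}\simeq M$. If $W$ is the space of fixed vectors, then $W\otimes_{\FF_q}R=M$.
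\item[(M)] Let $V$ be a $c$-dimensional $\FF_q$-space of sections of a line bundle on $X$. An element of $V\otimes\Kb$ vanishing at $c$ consecutive points $\Xi^{(i)},\ldots,\Xi^{(i+c-1)}$ is zero.
\end{itemize}

A {\em chart} is a connected affine scheme $S$ \'etale over $\Sht$. It is a smooth surface, \'etale over $X\times X$. A {\em special point of index $e$} of a scheme over $\Sht$ is a $\Kb$-point with legs $(\Xi,\Xi^{(e)})$. By (S2), the shtuka at such a point is $\LL\{e\}$ for some $\LL$, with
$$\deg\LL=e+r-1,\qquad \chi(\LL)=e+m,$$
and any two such descriptions differ by an isomorphism of line bundles on $X$. So if $e+r\geq1$, then $F_\LL(n;s)$ is a well defined {\em prescribed value} at this point.

Let $S'$ be an integral scheme of finite type over a chart, dominating $X\times X$. The image of a non-empty open subset of $S'$ contains a dense open subset of $X\times X$, hence contains $(\Xi,\Xi^{(e)})$ for all large $e$. Therefore {\em the special points of large index are Zariski dense in $S'$}. This proves the uniqueness in Theorem \ref{curve}. It also shows that sections on different charts which take the prescribed values are compatible. It thus suffices to work on one chart $S$.

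\begin{Lemma}\label{zeros}
At a special point $\MM=\LL\{e\}$ of large index, $h^0(\MM^{(k)})=m$ and $F_\LL(n;s)\in H^0(\MM^{(k)})^{\otimes s}\otimes\lambda^{-n}$.
\end{Lemma}

\begin{proof}
The space $V=H^0(X,\LL)$ has dimension $e+m$, and $\MM^{(k)}=\LL(-[\Xi^{(k)}]_e)$. The first claim follows from (M).

For the second we use the usual argument for trivial zeros. Evaluate one tensor factor at $\Xi^{(k+i)}$, with $0\leq i<e$. The summand becomes $a(\Xi)^{q^{k+i}-n}a^{\otimes(s-1)}$. This is a product of
$$\ell_q(q^{k+i}-n)+s-1=(m+i)(q-1)$$
$\FF_q$-linear functions of $a$. That number is positive and less than $(q-1)\dim V$. So the summand vanishes at $a=0$, and its sum over $V$ is zero. This sum is $q-1$ times the sum over $\PP V$.
\end{proof}

\subsubsection{A residue formula}\label{residue}
Let $L$ be a finite extension of the function field of $S$. Suppose given:
\begin{itemize}
\item an effective divisor $N$ on $X$ with $\deg N>r$, such that the space $W$ of fixed elements of $H^0(N_L,\MM)$ has dimension $\deg N$;
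\item an integer $j\geq0$ and a point $y\in X(L)$ with $y^{(j)}=\eta$;
\item a subspace $W_0\subset W$ of codimension $m+j+1$.
\end{itemize}
By (S3), the condition on $W$ holds after a finite separable extension. The bundle $\Omega\MM^{-1}(N-[y]_j)$ has Euler characteristic $\deg N-m-j=\dim W_0+1$. Hence it has a section $\sigma\neq0$ for which the $\FF_q$-linear map
$$W\to L,\qquad w\mapsto\langle w\rangle=-\Res_N(\sigma w)$$
vanishes on $W_0$. Here $\Res_N$ is the sum of the residues along $N$.

Choose a local generator $u$ of $\MM_0$ at $\xi$, and use it to trivialize $\lambda$. By \eqref{twists}, near $\xi^{(i)}$,
\begin{equation}\label{sigmau}
\sigma\,\tau^iu\ \text{ is a section of }\ \Omega(N+[\xi]_{i+1}-[y]_{j+r+i}).
\end{equation}
It therefore has at most a simple pole at $\xi^{(i)}$. We put
$$c_i=\Res_{\xi^{(i)}}(\sigma\,\tau^iu),\qquad \rho(z)=\sum_{i\geq0}c_iz^{q^i},$$
\begin{equation}\label{T}
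T=\sum_{w\in\PP(W/W_0)}w^{\otimes s}\,[z^{n-1}]\frac{c_0}{\langle w\rangle-\rho(z)}\ \in\ (W/W_0)^{\otimes s}\otimes L.
\end{equation}
The summands are invariant under $\FF_q^\times$ because $n\equiv s\pmod{q-1}$. They involve only finitely many of the $c_i$, and they do not change when $\sigma$ is multiplied by a scalar.

Spread out these data to an integral scheme $S'$ of finite type over $S$, with function field $L$. We shrink $S'$ so that $\sigma$ is non-zero on every fibre and the legs avoid $N$.

\begin{Proposition}\label{formula}
We have $\langle w\rangle\neq0$ for $w\notin W_0$. At every special point $\LL\{e\}$ of $S'$ of large index, $T$ specializes to the image of $F_\LL(n;s)$ under the restriction map $H^0(X,\LL)\to W/W_0$.
\end{Proposition}

\begin{proof}
Take $e>j$ so large that $H^1(X,\LL(-N))=0$, and specialize all the data. Then $W=H^0(N,\LL)$, and $V=H^0(X,\LL)$ maps onto $W$. The preimage $V_0$ of $W_0$ has dimension $e-j-1$.

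Since $y=\Xi^{(e-j)}$, the section $\sigma$ belongs to $\Omega\LL^{-1}(N+[\Xi]_{e-j})$. Also $\tau^iu$ generates $\LL$ at $\Xi^{(i)}$. Thus $c_i=0$ for $i\geq e-j$. For $a\in V$ we have $a=(a/u)^{(i)}\tau^iu$, and the residue theorem gives
$$\langle a\rangle=\sum_{i=0}^{e-j-1}\Res_{\Xi^{(i)}}(\sigma a)=\rho(a(\Xi)).$$

The polynomial $\rho$ is not zero. Otherwise $\sigma$ would have no pole at the points $\Xi^{(i)}$. It would also be orthogonal to $W$, so it would have no pole along $N$. This is impossible, since $H^0(X,\Omega\LL^{-1})=0$.

Now $\rho$ has degree at most $q^{e-j-1}$ and vanishes at the $q^{e-j-1}$ elements $b(\Xi)$, $b\in V_0$. These are therefore all its roots, and they are simple. So $\langle a\rangle\neq0$ for $a\notin V_0$, which also proves the first assertion over $L$. As $\rho'=c_0$, logarithmic differentiation gives, for $a\notin V_0$,
$$\frac{c_0}{\langle a\rangle-\rho(z)}=\frac{c_0}{\rho(a(\Xi)-z)}=\sum_{b\in V_0}\frac1{(a+b)(\Xi)-z}.$$
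The coefficient of $z^{n-1}$ is $\sum_{b\in V_0}(a+b)(\Xi)^{-n}$. Finally, the terms of $F_\LL(n;s)$ with $a\in V_0$ map to zero, because $s\geq1$.
\end{proof}

\subsubsection{Existence of a rational section}\label{existence}
Apply the construction with $j=0$. By Lemma \ref{zeros} and semicontinuity, $H^0(X_L,\MM^{(k)})$ has dimension $m$. It injects into $W\otimes L$, because $\deg N>\deg\MM$. By keeping $m+1$ suitable coordinates in a basis of $W$, we can choose $W_0$ so that it still injects into $(W/W_0)\otimes L$. After shrinking $S'$, the spaces $H^0(\MM^{(k)})$ form a subbundle of $(W/W_0)\otimes\OO_{S'}$.

By Lemma \ref{zeros} and Proposition \ref{formula}, $T$ lies in the $s$-th tensor power of this subbundle at a dense set of points, hence generically. It therefore defines a section $\HH$ of $(\MM^{(k)})^{\boxtimes s}\otimes\lambda^{-n}$ over $X^s_L$, which takes the prescribed values at the special points of large index of a dense open subset of $S'$.

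This property characterizes $\HH$. Since $j=0$, we may take $L$ Galois over the function field of $S$, and then $\HH$ descends to that field. By density again, for {\em every} choice of data in \S\ref{residue}, the image of $\HH$ in $(W/W_0)^{\otimes s}\otimes L$ is $T$.

\subsubsection{Integrality and conclusion of the proof}\label{integrality}
The scheme $X^s\times S$ is smooth. So it remains to bound the pole of $\HH$ along $X^s\times C$, for each irreducible curve $C\subset S$, and to compute the values at the special points. Every special point lies over the generic point of such a curve, which we then call {\em special}, of the same index.

Fix $C$. Choose $N$ away from the legs at the generic point of $C$, with $\deg N>r$. If $C$ is special of index $e$, we also require $\deg N>e+r$. This time we take
$$W_0=0,\qquad j=\deg N-m-1.$$
Let $R$ be a complete discrete valuation ring dominating $\OO_{S,C}$, such that $\eta=y^{(j)}$ for some $y\in X(R)$, and whose residue field $\kappa$ is an algebraic closure of $\FF_q(C)$. Write $v$ for its normalized valuation and $\mathfrak m$ for its maximal ideal.

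By (S3), $H^0(N_R,\MM)=W\otimes R$. The data $y,W,\sigma$ can be defined over a subfield of the fraction field of $R$ which is finite over $\FF_q(S)$, so the restriction of $\HH$ to $N^s$ is $T$. We scale $\sigma$ to be integral with non-zero reduction $\bar\sigma$, and take $u$ to generate $\MM_0$ along $\xi$ over $R$.

The map $H^0(X_\kappa,\MM^{(k)})\to W\otimes\kappa$ is injective. Hence the order of $\HH$ along $X^s_\kappa$ is the least valuation $v(T)$ of the coordinates of $T$. We have to show that $v(T)\geq-v(\xi^*\GG_n)$.

Write $(\ \cdot\ )$ for intersection numbers on $X_R$. From \eqref{sigmau} we get
\begin{equation}\label{valuation}
v(c_i)\geq(\xi^{(i)}\cdot[y]_{j+r+i})-(\xi^{(i)}\cdot[\xi]_i),
\end{equation}
with equality if $\bar\sigma$ does not vanish at $\xi^{(i)}$.

\begin{Lemma}\label{units}
If $C$ is not special, then $\langle w\rangle\in R^\times$ for every non-zero $w\in W$.
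\end{Lemma}

\begin{proof}
We work over $\kappa$ and suppose that $\Res_N(\bar\sigma w)=0$. We first produce a non-zero fixed rational section $a$ of $\MM$. By \eqref{twists}, the $j+1$ sections $\bar\sigma,\tau\bar\sigma,\ldots,\tau^j\bar\sigma$ all lie in $H^0(\Omega\MM^{-1}(N))$. This space has dimension $\deg N-m=j+1$. All these sections are orthogonal to $w$, because $w$ is fixed.

If they are linearly dependent, their span is stable under $\tau$, and by (S3) it contains a non-zero fixed element. Dividing a non-zero rational differential of $X$ by this element gives $a$.

If they are independent, then $w$ is orthogonal to the whole space. By Serre duality, $w$ is the restriction of some $a\in H^0(\MM)$. Then $\tau a-a$ is a section of $\MM(\xi-N)$, which has negative degree. So $a$ is fixed.

The divisor $E$ of $a$ satisfies $E^{(1)}-E=\xi-\eta$. The left side has degree zero on each Frobenius orbit in $X(\kappa)$. Hence $\eta=\xi^{(e)}$ for some $e\in\ZZ$. The legs are not both algebraic over $\FF_q$, since $C$ has a one-dimensional image in $X\times X$. So neither is, and $C$ is special.
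\end{proof}

\noindent{\em Non-special curves.}
The fixed scheme of the $q^h$-power Frobenius of $X$ is $\Delta_h$. Therefore
$$(\xi^{(i)}\cdot[\xi]_i)=\sum_{h=1}^iq^{i-h}\,v(\xi^*\Delta_h).$$
By Lemma \ref{units}, the coordinates of $T$ are $R$-linear combinations of monomials $c_0\prod_ic_i^{n_i}$ with $\sum_in_iq^i=n-1$. For these exponents, $\sum_{i\geq h}n_iq^{i-h}\leq\lfloor(n-1)/q^h\rfloor$. So \eqref{valuation} gives $v(T)\geq-v(\xi^*\GG_n)$.

\medskip
\noindent{\em Special curves.}
Let $\LL\{e\}$ be a special point over the generic point of $C$, and identify $\kappa$ with $\Kb$ accordingly. Put
$$d=e+r,\qquad \nu=j-e\geq0,\qquad V=H^0(X,\LL)\subset W,\qquad V'=H^0(X,\Omega\LL^{-1}(N)).$$
Then $\dim V'=\nu+1$. By Serre duality, $V$ is the orthogonal of $V'$ in $W$.

The point $y$ reduces to $\Xi^{(-\nu)}$, so $\bar\sigma$ is a section of $\Omega\LL^{-1}(N-[\Xi^{(-\nu)}]_\nu)$. In other words, it is a non-zero element of $V'\otimes\Kb$ vanishing at $\Xi^{(-\nu)},\ldots,\Xi^{(-1)}$. By (M), it does not vanish at $\Xi$, and it lies in the $\Kb$-span of no proper subspace of $V'$. Applying the second fact to the orthogonal of $w$ in $V'$, we find
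\begin{equation}\label{offV}
\langle w\rangle\in R^\times\qquad\text{for } w\in W\setminus V.
\end{equation}
The points $\Xi^{(i)}$ are distinct, so $c_i\in R$ by \eqref{valuation}. If $d\leq0$, then $V=0$ and $T$ is integral, which is all that is needed.

Assume now that $d\geq1$. The point $x=y^{(\nu)}$ has the same reduction as $\xi$. It differs from $\xi$, since $S$ dominates $X\times X$. So $\varepsilon=(x\cdot\xi)$ is a positive integer. Among the components of $[y]_{j+r+i}=[y]_\nu+[x]_{d+i}$, only $x^{(i)}$ meets $\xi^{(i)}$. Hence \eqref{valuation} gives
\begin{equation}\label{ci}
v(c_0)=\varepsilon,\qquad v(c_i)\geq q^i\varepsilon\quad(i\geq1).
\end{equation}

To compute $\langle a\rangle$ for $a\in V$, we pass to $R'=R/\mathfrak m^{2\varepsilon}$. Over $R'$ we have $x^{(i)}=\xi^{(i)}$ for all $i\geq1$. By \eqref{twists}, $\MM_0$ is a shtuka with legs $\xi^{(1)}$ and $\eta^{(r)}=x^{(d)}=\xi^{(d)}$. The shtuka $\LL(-[\xi^{(1)}]_{d-1})$ has the same legs and the same reduction. By (S1) we may identify the two over $R'$, compatibly with $W=H^0(N,\LL)$. Then
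$$\MM([y]_j)=\MM_0(-\xi+[y]_\nu+[x]_d)=\LL([y]_\nu+x-\xi).$$
Thus, for $a\in V$, the product $\sigma a$ is a global section of $\Omega(N+\xi)$ on $X_{R'}$. The residue theorem over $R'$ gives
\begin{equation}\label{onV}
\langle a\rangle=\Res_\xi(\sigma a)=c_0\cdot(a/u)(\xi)\quad\text{in }R'.
\end{equation}

We can now reduce \eqref{T} modulo $\mathfrak m$. By \eqref{offV} and \eqref{ci}, the terms with $w\notin V$ are integral and reduce to zero. Let $a\in V$ be non-zero. By \eqref{ci} and \eqref{onV}, $\langle a\rangle/c_0$ is a unit with reduction $a(\Xi)$, and $\rho(z)/c_0$ is integral with reduction $z$. The term indexed by $a$ is therefore integral, with reduction
$$a^{\otimes s}\,[z^{n-1}]\frac1{a(\Xi)-z}=\frac{a^{\otimes s}}{a(\Xi)^n}.$$
So $\HH$ is regular along $X^s\times C$, and its value at $\LL\{e\}$ agrees with $F_\LL(n;s)$ on $N^s$.

Both are sections of the $s$-th external power of the larger of the two nested bundles $\LL$ and $\MM^{(k)}$. That bundle has degree less than $\deg N$, so the two sections are equal. Theorem \ref{curve} follows, with $\HH^X_{n,s}=\HH$. \qed

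\subsection{Proof of Theorem \ref{line}}

\subsubsection{The identity}
Let $X=\PP^1$, with coordinate $t$. Over $S=\operatorname{Spec}A[Y]$ consider the shtuka
$$\xi=\theta,\qquad\eta=Y,\qquad\MM=\OO((m-1)\infty),\qquad\tau a=\frac{t-Y}{t-\theta}\,a^{(1)}.$$
This makes $S$ a chart. The bundle $\MM_0$ is generated by $u=(t-\theta)^{-1}\prod_{i=0}^{m-1}(t-Y^{q^i})$, and $\xi^*\OO(\GG_n)$ by $\Gamma_n^{-1}$. With these generators, $\HH^X_{n,s}$ becomes a polynomial $\HH_{n,s}\in A[Y,\ut]$ of degree at most $m-1$ in each $t_i$.

Let $d\geq1$ and $e=d-m$. At $Y=\theta^{q^e}$, multiplication by $b_e$ is an isomorphism of shtukas $\MM\to\OO((d-1)\infty)\{e\}$. It acts on $\MM^{(k)}$ as multiplication by $b_e^{(k)}$. It sends $u$ to $b_d(t)/(t-\theta)$, whose value at $t=\theta$ is $l_{d-1}$. So Theorem \ref{curve} gives \eqref{identity}. Uniqueness is clear, as infinitely many values of $Y$ occur.

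\subsubsection{The degrees}
Since $F_1(n;s)=1$, the case $d=1$ of \eqref{identity} shows that the degree in $t_i$ is exactly $m-1$. Put
$$\Phi=\HH_{n,s}/\Gamma_n,\qquad\mu=\frac{nq^m-sq^k}{q-1},\qquad\beta=\frac{sq^k-nq}{q-1}.$$
The term $a=1$ dominates $F_d(n;s)$, so $\deg_\theta F_d(n;s)=0$. For $e=d-m\geq0$ we obtain
\begin{equation}\label{degree}
\deg_\theta\Phi|_{Y=\theta^{q^e}}=n\deg_\theta l_{d-1}-s\deg_\theta b_e^{(k)}=n\frac{q^d-q}{q-1}-sq^k\frac{q^e-1}{q-1}=\mu q^e+\beta.
\end{equation}
Letting $e\to\infty$ gives $\deg_Y\HH_{n,s}=\mu$.

Let $*$ be the involution inverting $\theta$, $Y$ and all the $t_i$. The linear map $a\mapsto\theta^{d-1}a(1/\theta)$ permutes the lines in the space of polynomials of degree less than $d$. Hence
$$F_d(n;s)^*=\theta^{n(d-1)}(t_1\cdots t_s)^{1-d}F_d(n;s).$$
The product formulas give
$$l_{d-1}^*=(-\theta)^{1-d}\theta^{-\deg_\theta l_{d-1}}l_{d-1},\qquad b_e^{(k)}(t_i)^*=(-t_i)^{-e}\theta^{-\deg_\theta b_e^{(k)}}b_e^{(k)}(t_i).$$
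We insert these in \eqref{identity}, and use \eqref{degree} and the equality $(-1)^n=(-1)^s$ in $\FF_q$. The result is
$$\Phi^*=(-1)^{s(m-1)}\,\theta^{-\beta}\,Y^{-\mu}\,(t_1\cdots t_s)^{1-m}\,\Phi$$
at $Y=\theta^{q^e}$ for all $e\geq0$, and hence identically. Taking orders at $\theta=0$ gives $\deg_\theta\Phi=\beta-\ord_\theta\Phi$. The next lemma therefore completes the proof of Theorem \ref{line}.

\begin{Lemma}\label{order}
We have $\ord_\theta\Phi=-\delta_n$.
\end{Lemma}

\begin{proof}
Since $G_n$ is monic, $-\delta_n$ is the least order at $\theta=0$ of the elements $[z^{n-1}]\exp_C(z)^j$, $j\geq0$. Recall that $\exp_C(z)=\sum_iz^{q^i}/D_i$ with $D_i=\prod_{h=0}^{i-1}(\theta^{q^i}-\theta^{q^h})$. Put
$$Z=Y^{q^m},\qquad\gamma_i=D_i^{-1}\prod_{h=0}^{i-1}(\theta^{q^i}-Z^{q^h}).$$
Let $\kappa$ be an algebraic closure of $\FF_q(Y)$, and let $R=\kappa[[\theta]]$.

\smallskip
{\em A factorization through $\exp_C$.}
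Choose $\alpha=\sum_j\alpha_jt^j\in\kappa[[t]]^\times$ with $\alpha=(t-Z)\alpha^{(1)}$, that is,
\begin{equation}\label{alpha}
\alpha_0^{q-1}=-1/Z,\qquad\alpha_j+Z\alpha_j^q=\alpha_{j-1}^q\quad(j\geq1).
\end{equation}
Then $\alpha/\alpha^{(i)}=\prod_{h<i}(t-Z^{q^h})$, so that $\gamma_i=\alpha(\theta^{q^i})/(\alpha(\theta)^{q^i}D_i)$.

Let $C_{\theta^j}(U)$ be the $j$-th iterate of $\theta U+U^q$, so that $\exp_C(\theta^jz)=C_{\theta^j}(\exp_C(z))$. It lies in the ideal $U(\theta,U)^j$ and is congruent to $U^{q^j}$ modulo $\theta$. For $\varphi\in R[[t]]$, write $\varphi\alpha=\sum_j\varphi_jt^j$. The series $\psi_\varphi=\sum_j\varphi_jC_{\theta^j}(U)$ converges in $UR[[U]]$, and
\begin{equation}\label{factor}
\sum_{i\geq0}\varphi(\theta^{q^i})\gamma_iz^{q^i}=\sum_{j\geq0}\varphi_j\exp_C\big(\theta^jz/\alpha(\theta)\big)=\psi_\varphi\big(\exp_C(z/\alpha(\theta))\big).
\end{equation}

\smallskip
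{\em The lower bound.}
Apply \S\ref{integrality} to the non-special curve $\theta=0$ of $S$, with the ring $R$. Near $\xi$ we have $\sigma u=\varphi(t)\,dt/(t-\theta)$ with $\varphi\in R[[t]]$. Since $\tau u=u\,(t-Z)/(t-\theta^q)$, we get $c_i=\varphi(\theta^{q^i})\gamma_i$. By \eqref{factor} and Lemma \ref{units}, each fraction $c_0/(\langle w\rangle-\rho(z))$ is a power series in $\exp_C(z/\alpha(\theta))$ with coefficients in $R$. As $\alpha(\theta)$ is a unit, \eqref{T} gives $\ord_\theta\Phi\geq-\delta_n$.

\smallskip
{\em The upper bound.}
Let $\Phi_0\in K[Y]$ be the coefficient of $(t_1\cdots t_s)^{m-1}$ in $\Phi$. By \eqref{identity}, its value at $Z=\theta^{q^d}$ is $l_{d-1}^n\sum_aa^{-n}$, where $a$ runs over the monic polynomials of degree $d-1$.

Carlitz's polynomial $E_{d-1}(z)=\sum_{i<d}z^{q^i}/(D_il_{d-1-i}^{q^i})$ takes the value $1$ exactly at these $a$ (see \cite[\S3.1]{GOS}). Thus $\sum_a(a-z)^{-1}=l_{d-1}^{-1}/(1-E_{d-1}(z))$. Moreover $E_{d-1}(l_{d-1}z)=\sum_i\gamma_iz^{q^i}$ at $Z=\theta^{q^d}$. Hence
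\begin{equation}\label{top}
\Phi_0=[z^{n-1}]\Big(1-\sum_{i\geq0}\gamma_iz^{q^i}\Big)^{-1},
\end{equation}
which is the generating series of Anderson and Thakur \cite[\S3.7]{AT}.

Write $(1-\psi_1(U))^{-1}=\sum_ja_jU^j$, with $a_j\in R$. By \eqref{factor} with $\varphi=1$,
$$\theta^{\delta_n}\alpha(\theta)^{n-1}\Phi_0=\sum_{j<n}a_j\,\theta^{\delta_n}[z^{n-1}]\exp_C(z)^j.$$
Modulo $\theta$, this is a non-trivial $\FF_q$-linear combination of the reductions $\bar a_j$. It suffices to prove that these are linearly independent over $\FF_q$. They satisfy
$$\sum_j\bar a_jU^j=\Big(1-\sum_i\alpha_iU^{q^i}\Big)^{-1}.$$
Choose a valuation $\val$ of $\kappa$ with $\val(Z)=1$. Induction on $i$ in \eqref{alpha} gives $\val(\alpha_i)=-\frac1{q-1}-\frac iq$. So $\val(\alpha_i)>q^i\val(\alpha_0)$ for $i\geq1$, and $\alpha_0^j$ is the unique term of least valuation in $\bar a_j$. The valuations $\val(\bar a_j)=-j/(q-1)$ are distinct, which proves the independence. Thus $\ord_\theta\Phi\leq\ord_\theta\Phi_0=-\delta_n$.
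\end{proof}

\subsection{Proof of Corollary \ref{function}}
The constant field of $H$ is $\FF_q$, so $H\otimes_{\FF_q}H$ is a Dedekind domain. The maps $x\otimes y\mapsto xy^{q^e}$ define distinct closed points of its spectrum. The two factors give two copies $(\xi,D,f)$ and $(\eta,D',f')$ of $(\Xi,D,f)$. Let $b'_r$ be formed from $f'$.

The bundle $\MM=\OO(D'-D+(r-1)\infty)$, with $\tau a=(f'/f)a^{(1)}$, is a shtuka, and
$$\MM_0=b_r'\cdot\OO(D'^{(r)}-D+\xi-\infty).$$
Outside finitely many closed points of the base, $\MM_0$ is thus generated along $\xi$ by $u=b'_r\varpi^c$, where $\varpi$ is the chosen local parameter and $c$ is a fixed integer. With this trivialization, $\HH^X_{n,s}$ becomes a rational function $\HH$.

Under $x\otimes y\mapsto xy^{q^e}$, multiplication by $b_e$ identifies $\MM$ with $\OO((d-1)\infty)\{e\}$. It sends $u$ to $b_d\varpi^c$, whose value at $\Xi$ is $l_{d-1}$ for $d$ large. We conclude by Theorem \ref{curve}. \qed

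\subsection{Proofs of Corollary \ref{closed} and Proposition \ref{converse}}
Let $n=1$, $s>1$ and $0\leq j<m$. Take $d=m-j$ in \eqref{identity} and replace $\theta$ by $Y^{q^j}$. This gives
$$\HH_s|_{\theta=Y^{q^j}}=\prod_{h=0}^{j-1}\prod_{i=1}^s(t_i-Y^{q^h})\prod_{h=j+1}^{m-1}(Y^{q^j}-Y^{q^h})\cdot F_{m-j}(1;s)|_{\theta=Y^{q^j}}.$$
Since $\deg_\theta\HH_s=m-1$, Lagrange interpolation in $\theta$ at these $m$ points proves Corollary \ref{closed}.

Suppose that $Q$ is as in Proposition \ref{converse}. As $\deg_\theta F_d(n;s)=0$, the fraction $Q$ is not zero. Comparing degrees as in \eqref{degree}, we find that the integer $\deg_YQ$ equals $q^c(n-s)/(q-1)$. Hence $n\equiv s\pmod{q-1}$.

Conversely, assume the congruence. If $s\geq1$, we apply Theorem \ref{line} and note that $b_{d-m}^{(k)}/b_d$ is the value of a fixed rational function at $Y=\theta^{q^{d-m}}$. If $s=0$, we apply it to the pair $(n+1,1)$, for which $k\geq1$, and use
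$$F_d(n;0)=F_d(n+1;1)|_{t_1=\theta},\qquad b^{(k)}_{d-m}(\theta)=l_{d-m+k-1}/l_{k-1}.$$
The quotient $l_{d-m+k-1}/l_{d-1}$ is again the value of a fixed rational function. \qed

\subsection{Examples}
If $m=1$, then $\HH_{n,s}$ does not involve $\ut$ and is given by \eqref{top}. Thus $\HH_{1,1}=1$, which is the known formula $F_d(1;1)=b_d(t)/((t-\theta)l_{d-1})$.

For $(n,s)=(2q-1,1)$ we have $k=2$, $m=1$, $\Gamma_n=\theta^q-\theta$ and $\delta_n=1$. We find $\HH_{2q-1,1}=Y^q-\theta$, that is,
$$F_d(2q-1;1)=\frac{\theta^{q^d}-\theta}{\theta^q-\theta}\cdot\frac{(t-\theta^{q^2})\cdots(t-\theta^{q^d})}{l_{d-1}^{2q-1}}.$$
This shows that $\Gamma_n$ and $\delta_n$ cannot be omitted from Theorem \ref{line}.

\section{Properties of finite zeta values}

\subsection{Proof of Theorem \ref{finite}}
Let $P$ be a prime of large degree $d$. Modulo $P$ we have $\theta^{q^d}\equiv\theta$, and the roots of $P$ are the $\theta^{q^i}$ for $0\leq i<d$. As in \cite[\S3]{PP}, it follows that
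$$l_{d-1}\equiv P',\qquad b^{(k)}_{d-m}(t)\prod_{j=1}^m(t-\theta^{q^{k-j}})\equiv P(t)\pmod P.$$
Reducing \eqref{identity} modulo $P$ gives the formula for $Z_\AAA(n;s)$. If $s<\ell_q(n)$, this element vanishes by \cite[Theorem 10]{PP}.

Suppose that $s\geq\ell_q(n)$. The base-$q$ expansion writes $n$ as a sum of $\ell_q(n)$ powers of $q$. Replacing a term $q^i$ by $q$ terms $q^{i-1}$ increases their number by $q-1$. Since $s\equiv\ell_q(n)\pmod{q-1}$, we reach an expression $n=q^{k_1}+\cdots+q^{k_s}$ with $k_i\in\ZZ$, possibly negative.

The field $A/P$ is perfect, so we may substitute $t_i=\theta^{q^{k_i}}$ in the reduction of $F_d(n;s)$. Every summand becomes $1$, and the sum becomes $1+q+\cdots+q^{d-1}=1$ in $A/P$. Hence $F_d(n;s)\not\equiv0\pmod P$, and $Z_\AAA(n;s)$ is a unit. \qed

\section{Final remarks}

The divisor $\GG_n$ bounds the poles for all curves and all $s$, and it is zero for $n\leq q$. It is not always the least possible divisor. For instance $G_{q^2}=U^{q^2}$, so Lemma \ref{order} shows that $\theta$ divides $\HH_{q^2,s}$. That lemma gives the exact order of the pole at a rational point of the projective line, which is what the degree in $\theta$ requires. We have not determined the exact order at a general place of a general curve.

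Theorem \ref{finite} says nothing about $n\not\equiv s\pmod{q-1}$. In that case Pellarin and Perkins proved that $Z_\AAA(n;s)$ is a unit for $s>0$. The case $s=0$ of their conjecture is not treated here, and by Proposition \ref{converse} it cannot be reached through an interpolation formula of the present kind.

\end{document}
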